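\documentclass[a4paper,reqno]{amsart}
\newcommand{\SSS}{\mathbf{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\gr}{gr}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}

\begin{document}
\title[Lie nilpotency classes]{Lie nilpotency classes of truncated symmetric Poisson algebras and Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nilpotent Lie algebra with $\dim L^2<\infty$ over a field of characteristic $p>0$,
and let $\SSS(L)$ be its truncated symmetric Poisson algebra.
Monteiro Alves and Petrogradsky found the Lie nilpotency class of $\SSS(L)$ for $p>3$
by showing that it equals the strong Lie nilpotency class. We prove this equality for all $p$.

More generally, we prove that a Lie nilpotent Hopf algebra or Poisson Hopf algebra, over any field,
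is strongly Lie nilpotent of the same class. No finiteness or cocommutativity is assumed.
This also removes the restriction $p>3$ from the theorem of Riley and Shalev on restricted enveloping algebras,
and gives a short proof for all group rings; the case of finite $p$-groups over finite fields
is the subject of a recent preprint of Gildea.
We express the class by a formula of Jennings type, and show that the general theorem fails
for bialgebras and for Poisson Hopf superalgebras.
\end{abstract}
\maketitle

\section{Introduction}
An associative or Poisson algebra has two natural descending central series.
The lower central series uses the Lie bracket only, while the upper Lie powers
are obtained by passing to the generated ideal after each bracket.
Accordingly, one has the Lie nilpotency class and the strong Lie nilpotency class.
The latter is usually easy to compute, but in general it is only an upper bound for the former.
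For instance, the Grassmann algebra of infinite rank in characteristic different from $2$
is Lie nilpotent of class $2$ and is not strongly Lie nilpotent at all.

The two classes are known to agree for three families of algebras in characteristic $p>3$.
Bhandari and Passi~\cite{BP} proved this for group rings, Riley and Shalev~\cite{RS95} for restricted enveloping algebras,
and Monteiro Alves and Petrogradsky~\cite{MP} for truncated symmetric Poisson algebras.
These proofs rest on inclusions for products of commutators, going back to Sharma and Srivastava~\cite{SS},
which were established under the assumption $p\ne 2,3$.
Recently, Gildea~\cite{Gil} treated the group rings of finite $p$-groups over finite fields for all $p$.
As far as we know, the cases $p=2,3$ have remained open for the other two families.

We settle these cases and show that the equality has a common source: it holds in every Hopf algebra and every Poisson Hopf algebra.
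Passing twice to an associated graded algebra, we reduce the problem to a quotient of a symmetric Poisson algebra.
There we construct a nonzero commutator of the greatest possible length, using only linear and quadratic entries.
Results on products of commutators, delta-sets, and the results of~\cite{Gil} are not used.
\medskip

Section~\ref{Sdef} contains the definitions, and Section~\ref{Sknown} recalls the earlier theorems.
The main results are stated in Section~\ref{Smain}.
Section~\ref{Sfiltr} deals with the filtration by upper Lie powers.
The long commutators are constructed in Section~\ref{Scomm}, and the main results are proved in Section~\ref{Sproofs}.
Section~\ref{Sex} shows the limits of possible generalizations.
\medskip

The ground field $K$ is arbitrary unless stated otherwise.
Associative and Poisson algebras have a unit, and long brackets are left-normed.
For a Lie algebra $L$ we write $\gamma_1(L)=L$, $\gamma_{n+1}(L)=[\gamma_n(L),L]$, and $L^2=\gamma_2(L)$.
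Our reference for Hopf algebras is~\cite{Mon}; the coproduct, counit and antipode are denoted by $\Delta$, $\eps$ and $S$.

\section{Poisson algebras and Hopf algebras}\label{Sdef}
\subsection{Lie nilpotence}
A {\it Poisson algebra} is a commutative associative algebra with a Lie bracket satisfying the Leibniz rule
\begin{equation}\label{Leib}
\{a,bc\}=\{a,b\}c+b\{a,c\}.
\end{equation}
The same rule holds in an associative algebra with $\{a,b\}=ab-ba$.
To treat both cases together, we call an algebra of either kind a {\it bracket algebra}.
Its subalgebras are understood to be closed under both operations.
An element $z$ of a bracket algebra $B$ is {\it central} if $\{z,B\}=0$.

The {\it lower central series} and the {\it upper Lie powers} of $B$ are given by
$$
\gamma_1(B)=B,\quad \gamma_{n+1}(B)=\{\gamma_n(B),B\};\qquad B^{(0)}=B,\quad B^{(n+1)}=\{B^{(n)},B\}B.
$$
The enumeration is that of~\cite{MP}.
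The {\it Lie nilpotency class} of $B$ is the least $s$ with $\gamma_{s+1}(B)=0$,
and the {\it strong Lie nilpotency class} is the least $s$ with $B^{(s)}=0$.
If such $s$ exists, $B$ is called {\it Lie nilpotent} or {\it strongly Lie nilpotent}, respectively. By induction,
\begin{equation}\label{easy}
\gamma_{n+1}(B)\subseteq B^{(n)},\qquad n\ge 0.
\end{equation}

\subsection{Coproducts}
The tensor square of a bracket algebra is a bracket algebra of the same kind, with
\begin{equation}\label{tensor}
\{a\otimes b,c\otimes d\}=\{a,c\}\otimes bd+ca\otimes\{b,d\}.
\end{equation}
A {\it bracket bialgebra} is a bracket algebra with a bialgebra structure such that $\Delta$ preserves the bracket.
In the associative case this is just a bialgebra.
A Poisson algebra of this type having an antipode is a {\it Poisson Hopf algebra}.
Applying $\eps\otimes\eps$ to $\Delta\{a,b\}=\{\Delta a,\Delta b\}$, we get $\eps\{a,b\}=2\eps\{a,b\}$.
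Thus the counit vanishes on all brackets.
\medskip

\noindent{\bf Example 1.}
Group rings $K[G]$, universal enveloping algebras $U(L)$, restricted enveloping algebras $u(L)$,
and the smash products $U(L)\#K[G]$ and $u(L)\#K[G]$ are Hopf algebras.
\medskip

\noindent{\bf Example 2.}
The bracket of a Lie algebra $L$ extends by~\eqref{Leib} to its symmetric algebra $S(L)$.
Declaring the elements of $L$ primitive makes $S(L)$ a Poisson Hopf algebra;
it suffices to check the compatibility of $\Delta$ with the bracket on $L$, where it is clear from~\eqref{tensor}.
\medskip

\noindent{\bf Example 3.}
Let $\ch K=p>0$. For $x\in L$, the element $x^p\in S(L)$ is central and primitive.
Hence the {\it truncated symmetric algebra} $\SSS(L)=S(L)/(x^p\mid x\in L)$ is a Poisson Hopf algebra too.

\section{Lie nilpotence of group rings, enveloping algebras\\ and symmetric algebras}\label{Sknown}
In this section $\ch K=p>0$.
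We recall the three theorems that we extend. From them we shall use only the assertions valid for all $p$.

\subsection{Group rings}
Lie nilpotent group rings were described by Passi, Passman and Sehgal~\cite{PPS}.
Put $D_{(n)}(G)=G\cap(1+K[G]^{(n)})$.

\begin{Th}[\cite{BP,Sha}]\label{TG}
A Lie nilpotent group ring $K[G]$ is strongly Lie nilpotent of class
\begin{equation}\label{fG}
1+(p-1)\sum_{n\ge1}n\log_p|D_{(n)}(G):D_{(n+1)}(G)|.
\end{equation}
For $p>3$ this number is also its Lie nilpotency class.
\end{Th}

The main theorem of the preprint~\cite{Gil} states that the last assertion holds for every $p$
when $G$ is a finite $p$-group and $K$ is finite.
That paper also aims at a monomial of top weight in an associated graded algebra, which it reaches by a different and longer construction.

\subsection{Restricted enveloping algebras}
For a restricted Lie algebra $L$ put $D_{(n)}(L)=L\cap u(L)^{(n)}$.

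\begin{Th}[\cite{RS93,RS95}]\label{Tu}
A Lie nilpotent algebra $u(L)$ is strongly Lie nilpotent of class
\begin{equation}\label{fu}
1+(p-1)\sum_{n\ge1}n\dim\big(D_{(n)}(L)/D_{(n+1)}(L)\big).
\end{equation}
For $p>3$ this number is also its Lie nilpotency class.
\end{Th}

For the Lie structure of smash products see~\cite{SU17}.

\subsection{Truncated symmetric algebras}
\begin{Th}[{\cite[Theorems 4.1 and 4.2]{MP}}]\label{TMP}
The algebra $\SSS(L)$ is Lie nilpotent precisely when $L$ is nilpotent and $\dim L^2<\infty$.
In this case it is strongly Lie nilpotent of class
\begin{equation}\label{fs}
1+(p-1)\sum_{n\ge1}n\dim\big(\gamma_{n+1}(L)/\gamma_{n+2}(L)\big).
\end{equation}
For $p>3$ this number is also its Lie nilpotency class.
\end{Th}

For $p=2,3$ and non-abelian $L$, the paper~\cite{MP} gives the lower bound
$$
2+(p-1)\sum_{n\ge2}(n-1)\dim\big(\gamma_{n+1}(L)/\gamma_{n+2}(L)\big)
$$
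for the Lie nilpotency class; see also the survey~\cite{Pet}.
The gap between the bounds can be arbitrarily large: if $L$ is nilpotent of class $2$, they are $2$ and $1+(p-1)\dim L^2$.
The other small characteristic problem left by~\cite{MP}, on solvability for $p=2$,
was taken up by Siciliano~\cite{Sic} and by Siciliano and Usefi~\cite{SU21}.

\section{Main results: equality of the two classes}\label{Smain}
\subsection{Truncated symmetric algebras}
Our first result completes Theorem~\ref{TMP}.

\begin{Th}\label{Ts}
Let $K$ have any positive characteristic $p$, and let $L$ be a Lie algebra over $K$ such that $\SSS(L)$ is Lie nilpotent.
Then both the Lie nilpotency class and the strong Lie nilpotency class of $\SSS(L)$ are equal to
$$
1+(p-1)\sum_{n\ge1}n\dim\big(\gamma_{n+1}(L)/\gamma_{n+2}(L)\big).
$$
\end{Th}

\subsection{Hopf algebras}
We obtain it from the following general statement.

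\begin{Th}\label{TH}
Let $H$ be a Hopf algebra or a Poisson Hopf algebra over an arbitrary field, and let $s\ge1$. Then
$$\gamma_{s+1}(H)=0\quad\Longleftrightarrow\quad H^{(s)}=0.$$
In other words, $H$ is Lie nilpotent if and only if it is strongly Lie nilpotent, and then the two classes coincide.
\end{Th}

\begin{Corr}\label{Cu}
Let $\ch K=p>0$, the values $p=2,3$ being allowed.
\begin{enumerate}
\item If $u(L)$ is Lie nilpotent, then its Lie nilpotency class is~\eqref{fu}.
\item If $K[G]$ is Lie nilpotent, then its Lie nilpotency class is~\eqref{fG}.
\end{enumerate}
\end{Corr}

Formulas~\eqref{fG}, \eqref{fu} and~\eqref{fs} have a counterpart for any Hopf algebra.

\begin{Th}\label{Tformula}
Let $H$ be a Lie nilpotent Hopf algebra or Poisson Hopf algebra.
\begin{enumerate}
\item If $\ch K=0$, then $\{H,H\}=0$.
\item If $\ch K=p>0$, then each $H^{(n)}/H^{(n+1)}$ is a free $H/H^{(1)}$-module of finite rank $r_n$.
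There are integers $d_m\ge0$, almost all zero, such that
$$
\sum_{n\ge0}r_nt^n=\prod_{m\ge1}\big(1+t^m+\dots+t^{(p-1)m}\big)^{d_m},
$$
and the Lie nilpotency class of $H$ is $1+(p-1)\sum_{m\ge1}m\,d_m$.
\end{enumerate}
\end{Th}

\section{Filtrations by upper Lie powers}\label{Sfiltr}
The facts collected here are essentially known; compare~\cite[Section~6]{MP}.
We give proofs that cover both kinds of bracket algebras.

\begin{Lemma}\label{Lfilt}
Let $B$ be a bracket algebra. The $B^{(n)}$ form a descending chain of two-sided ideals, and
$$
B^{(i)}B^{(j)}\subseteq B^{(i+j)},\qquad \{B^{(i)},B^{(j)}\}\subseteq B^{(i+j+1)},\qquad i,j\ge0.
$$
If $B$ is a bracket bialgebra, then $\eps(B^{(1)})=0$ and $\Delta(B^{(n)})\subseteq\sum_{i+j=n}B^{(i)}\otimes B^{(j)}$.
\end{Lemma}
\begin{proof}
The chain descends by induction, and its terms are two-sided ideals because $r\{a,b\}=\{a,rb\}-\{a,r\}b$.
Each of the two displayed inclusions is clear for $j=0$, and we prove it by induction on $j$, for all $i$ at once.
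Let $a\in B^{(i)}$, $b\in B^{(j-1)}$ and $r,s\in B$. The first inclusion follows from
$$a\{b,r\}s=\{ab,r\}s-\{a,r\}bs.$$
The second follows from the first one and
$$\{a,\{b,r\}s\}=\{\{a,b\},r\}s-\{\{a,r\},b\}s+\{b,r\}\{a,s\}.$$
Finally, put $F_n=\sum_{i+j=n}B^{(i)}\otimes B^{(j)}$. This is an ideal of $B\otimes B$, and
$\{F_n,B\otimes B\}\subseteq F_{n+1}$ by~\eqref{tensor}. Hence $\Delta(B^{(n)})\subseteq F_n$ by induction on $n$.
The claim on $\eps$ was observed in Section~\ref{Sdef}.
\end{proof}

Consider the associated graded algebra
$$R=\gr B=\bigoplus_{n\ge0}R_n,\qquad R_n=B^{(n)}/B^{(n+1)}.$$
We call $n$ the {\it weight}.
By Lemma~\ref{Lfilt}, $R$ is commutative, and the bracket of $B$ induces maps $R_i\times R_j\to R_{i+j+1}$ which make $R$ a Poisson algebra.
By the definition of the upper Lie powers,
\begin{equation}\label{gen}
R_{n+1}=\{R_n,R_0\}R_0,\qquad n\ge0.
\end{equation}
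If $B$ is a bracket bialgebra, then $R$ is a graded bialgebra.

The associative case of the next lemma goes back to Jennings~\cite{Jen}.

\begin{Lemma}\label{Lfg}
A finitely generated Lie nilpotent bracket algebra $B$ is strongly Lie nilpotent.
\end{Lemma}
\begin{proof}
Let $\gamma_{c+1}(B)=0$. First we show, by induction on $c$, that all elements of $B^{(1)}$ are nilpotent.
The case $c=1$ is trivial. Let $c\ge2$, $u\in\gamma_{c-1}(B)$ and $x\in B$. Then $z=\{u,x\}$ is central, and
$$0=\{u,ux,x\}=\{uz,x\}=z^2.$$
So the ideal $\gamma_c(B)B$ is generated by central elements of square zero.
It is therefore nil and closed under brackets with $B$, and the induction hypothesis applies to the quotient by it.

A finite generating set of $B$ generates a finite dimensional nilpotent Lie subalgebra $\mathfrak g$.
Choose a basis $e_1,\dots,e_r$ of $\mathfrak g$ and weights $w_i\ge0$ so that
$\gamma_{n+1}(\mathfrak g)$ is spanned by the $e_i$ with $w_i\ge n$, for each $n$.
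Let $E_n$ be the span of all words in the $e_i$ of total weight at least $n$.
Then $E_0=B$, and $\{E_n,B\}B\subseteq E_{n+1}$ by the Leibniz rule. Hence $B^{(n)}\subseteq E_n$.
Interchanging two adjacent letters alters a word by a combination of shorter words of greater weight.
Thus $E_n$ is spanned by the monomials $e_1^{a_1}\cdots e_r^{a_r}$ with $\sum a_iw_i\ge n$.
Each $e_i$ with $w_i>0$ lies in $B^{(1)}$ and so is nilpotent. Therefore $E_n=0$ for large $n$.
\end{proof}

The following lemma allows us to apply Lemma~\ref{Lfg} to an arbitrary Hopf algebra.
The bijectivity argument in its proof is standard; compare~\cite{Nic}.

\begin{Lemma}\label{Llocal}
Let $H$ be a Hopf algebra or a Poisson Hopf algebra.
Then $H$ is a directed union of finitely generated bracket subbialgebras $B$ such that $B/B^{(1)}$ is a Hopf algebra.
\end{Lemma}
\begin{proof}
The algebra $H$ is the directed union of its finite dimensional subcoalgebras $C\ne0$ \cite[Theorem~5.1.1]{Mon}.
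Let $B$ be the bracket subalgebra generated by the subcoalgebra $C+S(C)$.
Since $\Delta$ preserves both operations, $\Delta(B)\subseteq B\otimes B$.

Take a basis $e_j$ of $C$ and write $\Delta e_j=\sum_ie_i\otimes c_{ij}$.
The $c_{ij}$ span $C$ and satisfy $\Delta c_{ij}=\sum_kc_{ik}\otimes c_{kj}$, $\eps(c_{ij})=\delta_{ij}$.
The matrix $(S(c_{ij}))$ is inverse to $c=(c_{ij})$.
Hence the commutative bialgebra $T=B/B^{(1)}$ is generated as an associative algebra by the entries of $c$ and $c^{-1}$.

Consider the algebra endomorphism $\beta(a\otimes b)=(a\otimes1)\Delta b$ of $T\otimes T$.
On the invertible matrices $c'=(c_{ij}\otimes1)$ and $c''=(1\otimes c_{ij})$ it acts by $\beta(c')=c'$ and $\beta(c'')=c'c''$.
So its image contains the entries of $(c')^{\pm1}$ and $(c'')^{\pm1}$, and $\beta$ is surjective.
As $T\otimes T$ is Noetherian, $\beta$ is bijective.
Then $b\mapsto(1\otimes\eps)\beta^{-1}(1\otimes b)$ is an antipode of $T$.
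\end{proof}

\section{Long commutators in graded Poisson algebras}\label{Scomm}
We begin with a special case of the freeness of a connected graded Hopf algebra over a Hopf subalgebra~\cite{MM}.

\begin{Lemma}\label{Lann}
Let $A=\bigoplus_{k\ge0}A^k$ be a commutative graded bialgebra with $A^0=K$.
Let $z$ be a homogeneous primitive element of positive degree with $z^{q-1}\ne0$ and $z^q=0$, where $q\ge2$. Then
\begin{enumerate}
\item $z^{q-1}f=0$ if and only if $f\in zA$;
\item for $0\le i<q$, multiplication by $z^i$ induces a bijection $A/zA\to z^iA/z^{i+1}A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\pi\colon A\to A/zA$ be the projection, and put $\rho=(1\otimes\pi)\Delta$.
Then $\rho$ is an algebra homomorphism, $\rho(z)=z\otimes1$, and
$$\rho(f)\in1\otimes\pi(f)+\sum_{k>0}A^k\otimes A/zA,\qquad f\in A.$$
If $z^{q-1}f=0$, then $(z^{q-1}\otimes1)\rho(f)=0$.
Comparing the terms of lowest degree in the first tensor factor, we get $z^{q-1}\otimes\pi(f)=0$, that is, $f\in zA$.
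The converse is obvious.
The map in Claim~2 is surjective. If $z^if\in z^{i+1}A$, then $z^{q-1}f=0$, so it is injective by Claim~1.
\end{proof}

We call a Poisson algebra $P$ {\it admissible} if, as a commutative algebra, it has a bigrading
$P=\bigoplus_{k,n\ge0}P^k_n$, by {\it degree} $k$ and {\it weight} $n$, with the following properties.
\begin{enumerate}
\item[(A1)] $P$ is a graded bialgebra with respect to the degree, $P^0=K$, and $L=P^1$ generates $P$ as a commutative algebra.
\item[(A2)] The subspaces $L_n=P^1_n$ satisfy $L_{n+1}=\{L_n,L_0\}$ for all $n\ge0$.
\item[(A3)] There is a largest weight $N(P)$ occurring in $P$.
\end{enumerate}
A typical example is $\SSS(L)$ for a finite dimensional graded Lie algebra $L$ generated by its first component.
By (A1), the elements of $L$ are primitive.
By (A2), $L$ is the Lie algebra generated by $L_0$, so an element commuting with $L_0$ is central in $P$.
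Also, $N(P)>0$ if and only if $L_1\ne0$, that is, if and only if $L_0$ contains a non-central element.

For $a\in P$ and $k\ge0$, denote by $C_k(a)$ the span of all commutators $\{a,f_1,\dots,f_k\}$ with $f_i\in P$.
Thus $C_0(a)=Ka$ and $C_k(a)\subseteq\gamma_{k+1}(P)$. We shall use two obvious rules:
\begin{equation}\label{rules}
C_l(b)\subseteq C_{k+l}(a)\ \text{ for } b\in C_k(a);\qquad C_k(za)=zC_k(a)\ \text{ for central } z.
\end{equation}

The next lemma multiplies a generator by a central element, spending exactly as many brackets as the weight of that element.
The idea of carrying one generator along as a factor appears in the identity
$\{x,xy_1,\dots,xy_n\}=xz_1\cdots z_n$, which is used in~\cite[Section~7]{MP} for a Lie algebra of class~$2$.

\begin{Lemma}\label{Lcentral}
Let $P$ be admissible, and let $v\in L_0$ be non-central.
Then there exist $m\ge1$ and a nonzero central element $z\in L_m$ such that $zv\in C_m(v)$.
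\end{Lemma}
\begin{proof}
We construct nonzero elements $u_k\in L_k\cap C_k(v)$ such that $vu_k\in C_k(v)$ for $k\ge1$.
Put $u_0=v$. Suppose that $u_k$ has been constructed and is not central.

If $\{u_k,v\}\ne0$, then $k\ge1$. Put $u_{k+1}=\{u_k,v\}$. Then
$$vu_{k+1}=\{vu_k,v\}\in C_{k+1}(v).$$
If $\{u_k,v\}=0$, choose $x\in L_0$ such that $u_{k+1}=\{u_k,x\}\ne0$. Then
$$vu_{k+1}=\{u_k,vx\}\in C_{k+1}(v).$$
In both cases $u_{k+1}\in L_{k+1}\cap C_{k+1}(v)$.
By (A3), the process stops at a central element $z=u_m$, and $m\ge1$ because $v$ is not central.
\end{proof}

\begin{Th}\label{Tlong}
Let $P$ be admissible and $N=N(P)$.
Then $C_N(v)\ne0$ for every non-central $v\in L_0$. Consequently, $\gamma_{N+1}(P)\ne0$.
\end{Th}
\begin{proof}
We use induction on $N$. For $N=0$ there is no such $v$, and $\gamma_1(P)=P\ne0$.
Let $N>0$, let $v\in L_0$ be non-central, and take $z\in L_m$ as in Lemma~\ref{Lcentral}. By~\eqref{rules},
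\begin{equation}\label{powers}
z^jv\in C_{jm}(v),\qquad j\ge0.
\end{equation}
By (A3), there is $q\ge2$ with $z^{q-1}\ne0$ and $z^q=0$.
Since $z$ is central, primitive and bihomogeneous, $\bar P=P/zP$ is admissible.
Its component of degree one is $L/Kz$, and we identify $L_0$ with its image.
Put $\bar N=N(\bar P)$. Claim~2 of Lemma~\ref{Lann} gives
$$N=(q-1)m+\bar N.$$

Suppose that $\bar N=0$. Having weight zero, $v$ does not belong to $zP$.
So $z^{q-1}v\ne0$ by Lemma~\ref{Lann}, and this element lies in $C_N(v)$ by~\eqref{powers}.

Now let $\bar N>0$. We claim that there exists $y\in L_0$, non-central in $\bar P$, such that
\begin{equation}\label{jump}
z^{q-1}y\in C_{(q-1)m}(v).
\end{equation}
If $v$ remains non-central in $\bar P$, take $y=v$.
Otherwise $0\ne\{v,L_0\}\subseteq Kz$. Hence $m=1$, and $\{v,x\}=z$ for some $x\in L_0$. Moreover,
$$L_0=Kx\oplus W,\qquad\text{where}\quad W=\{y\in L_0\mid\{v,y\}=0\}.$$
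If all elements of $W$ were central in $\bar P$, then, as $\{x,x\}=0$, the image of $\{L_0,L_0\}$ in $\bar P$ would vanish,
contrary to $\bar N>0$. So we can choose $y\in W$ non-central in $\bar P$. By~\eqref{powers},
$$z^{q-1}y=\{z^{q-2}v,xy\}\in C_{q-1}(v),$$
which proves the claim.

By the induction hypothesis for $\bar P$ and $y$, the space $C_{\bar N}(y)$ is not contained in $zP$.
Using~\eqref{jump}, \eqref{rules} and Lemma~\ref{Lann}, we conclude that
$$C_N(v)\supseteq C_{\bar N}(z^{q-1}y)=z^{q-1}C_{\bar N}(y)\ne0.\qedhere$$
\end{proof}

\noindent{\bf Example 4.}
Let $p=2$, and let $L$ be the free nilpotent Lie algebra of class $3$ on $x,y$.
Put $z=[x,y]$, $a=[z,x]$, $b=[z,y]$. Here $N(\SSS(L))=5$.
Bracketing $x$ successively with $xy,x,y,xy,xy$ gives
$$x\mapsto xz\mapsto xa\mapsto za\mapsto a(ay+xb)=xab\mapsto xzab\ne0.$$
So $\SSS(L)$ has Lie nilpotency class $6$, while the lower bound of~\cite{MP} is $4$.

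\section{Lie nilpotency classes of Hopf algebras}\label{Sproofs}
The antipode enters through the fundamental theorem on Hopf modules~\cite[Theorem~1.9.4]{Mon}.
It says that a right Hopf module $M$ over a Hopf algebra $T$ is isomorphic to $M^{\mathrm{co}\,T}\otimes T$;
in particular, $M$ is a free $T$-module.

\begin{Pro}\label{Pdeg}
Let $B$ be a bracket bialgebra such that $B/B^{(1)}$ is a Hopf algebra.
Suppose that $B^{(N)}\ne0$ and $B^{(N+1)}=0$. Then
\begin{enumerate}
\item each $B^{(n)}/B^{(n+1)}$ is a free $B/B^{(1)}$-module;
\item $\gamma_{N+1}(B)\ne0$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $R=\gr B=R_0\oplus\dots\oplus R_N$. The projection $\pi_0\colon R\to R_0$ is a homomorphism of bialgebras.
The map $\rho=(1\otimes\pi_0)\Delta$ makes $R_n$ a right $R_0$-comodule, and $\rho(ar)=\rho(a)\Delta(r)$ for $a\in R_n$, $r\in R_0$.
So $R_n$ is a Hopf module over $R_0$, and Claim~1 follows.

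Let $\m$ be the kernel of the counit of $R$. Then $\m=\m_0\oplus R_1\oplus\dots\oplus R_N$, where $\m_0=\m\cap R_0$. Put
$$P=\bigoplus_{k\ge0}P^k,\qquad P^k=\m^k/\m^{k+1}.$$
The ideals $\m^k$ are homogeneous, so $P$ inherits the grading by weight.
Since $\{R,R\}\subseteq\m$, the Leibniz rule gives $\{\m^i,\m^j\}\subseteq\m^{i+j-1}$ for $i,j\ge1$.
We obtain brackets $P^i\times P^j\to P^{i+j-1}$, and they make $P$ a Poisson algebra with $P^0=K$ central.
Let us check that $P$ is admissible and $N(P)=N$.

From $\Delta(\m)\subseteq\m\otimes R+R\otimes\m$ we get $\Delta(\m^k)\subseteq\sum_{i+j=k}\m^i\otimes\m^j$.
Thus $P$ is a graded bialgebra, and it is generated by $L=\m/\m^2$. This is (A1).
Next, $L_n$ is the image of $R_n\cap\m$. By~\eqref{gen} and $R_0=K+\m_0$,
$$R_{n+1}=\{R_n\cap\m,\m_0\}+R_{n+1}\m_0.$$
The last summand lies in $\m^2$, which yields (A2).

The weights in $P$ do not exceed $N$.
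A product of $N+1$ homogeneous elements of $\m$ having total weight $N$ contains a factor of weight zero. Hence
$$R_N\cap\m^{N+1}\subseteq\m_0R_N.$$
As $R_N$ is a nonzero free $R_0$-module, $\m_0R_N\ne R_N$.
So $R_N\not\subseteq\m^{N+1}$, and $P^k_N\ne0$ for some $k\le N$. This proves (A3) with $N(P)=N$.

By Theorem~\ref{Tlong}, $\gamma_{N+1}(P)\ne0$.
In each of the passages from $B$ to $R$ and from $R$ to $P$, a commutator of homogeneous elements
is the class of the commutator of their representatives.
Therefore $\gamma_{N+1}(R)\ne0$, and then $\gamma_{N+1}(B)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH}]
One implication is~\eqref{easy}. Conversely, assume that $\gamma_{s+1}(H)=0$, and let $B\subseteq H$ be as in Lemma~\ref{Llocal}.
By Lemma~\ref{Lfg}, there is $N$ with $B^{(N)}\ne0$ and $B^{(N+1)}=0$.
Proposition~\ref{Pdeg} gives $\gamma_{N+1}(B)\ne0$. Hence $N<s$ and $B^{(s)}=0$.
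An element of $H^{(s)}$ is expressed through finitely many elements of $H$, so it lies in $B^{(s)}$ for a suitable $B$.
Thus $H^{(s)}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ts} and Corollary~\ref{Cu}]
By Examples 1 and 3, Theorem~\ref{TH} applies to $\SSS(L)$, $u(L)$ and $K[G]$.
Their strong Lie nilpotency classes are given, for all $p$, by Theorems~\ref{TMP}, \ref{Tu} and~\ref{TG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tformula}]
Let $N+1$ be the Lie nilpotency class of $H$. By Theorem~\ref{TH}, $R=\gr H$ has largest weight $N$.
The bialgebra $R_0=H/H^{(1)}$ is the direct limit of the Hopf algebras $B/B^{(1)}$ of Lemma~\ref{Llocal}, so it is a Hopf algebra.
By Proposition~\ref{Pdeg}, each $R_n$ is a free $R_0$-module, of rank $r_n$, say.
Hence $A=R/\m_0R$ is a commutative graded bialgebra with $A_0=K$, $\dim A_n=r_n$, and largest weight $N$.
It remains to apply the classical argument of Hopf and Borel (see~\cite{MM}), which we recall.

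Suppose that $A\ne K$. A nonzero homogeneous element $z$ of least positive weight is primitive and nilpotent.
Let $z^{q-1}\ne0$ and $z^q=0$. One of the homogeneous components of $\Delta(z^q)=0$ is $qz^{q-1}\otimes z$, so $q=0$ in $K$.
In characteristic zero this is impossible, whence $N=0$ and Claim~1 holds.

In characteristic $p$ all powers $z^{p^j}$ are primitive. We replace $z$ by the last nonzero one and denote its weight by $m$.
Now $q\le p$ and $p$ divides $q$, so $q=p$.
By Lemma~\ref{Lann}, the Hilbert series of $A$ is that of the bialgebra $A/zA$ multiplied by $1+t^m+\dots+t^{(p-1)m}$.
Induction on the largest weight shows that $\dim A<\infty$ and gives the required factorization.
Comparing degrees, we get $N=(p-1)\sum_m m\,d_m$.
\end{proof}

\section{Bialgebras, superalgebras and solvability}\label{Sex}
Let $\ch K\ne2$, and let $E$ be the Grassmann algebra on generators $e_1,e_2,\dots$\,.
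It has Lie nilpotency class $2$, but $0\ne[e_1,e_2]\cdots[e_{2n-1},e_{2n}]\in E^{(n)}$ for all $n$.
First, the antipode cannot be omitted from Theorem~\ref{TH}.

\begin{Lemma}
There is a cocommutative bialgebra of Lie nilpotency class $2$ which is not strongly Lie nilpotent.
\end{Lemma}
\begin{proof}
Let $M\subseteq E$ be the multiplicative monoid consisting of $0$ and all monomials $\pm e_{i_1}\cdots e_{i_k}$, $k\ge0$.
In the monoid bialgebra $K[M]$, the element $-1\in M$ gives a central involution $\tau$.
So $K[M]$ is the direct product of the commutative algebra $K[M]/(\tau-1)$ and of $K[M]/(\tau+1)\cong E$.
\end{proof}

Second, the theorem does not extend to Poisson Hopf superalgebras.

\begin{Lemma}
Let $L$ be the Lie superalgebra spanned by an odd element $v$ and the even central element $z=[v,v]\ne0$.
Then $S(L)$ has Lie nilpotency class $2$ and is not strongly Lie nilpotent.
\end{Lemma}
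\begin{proof}
We have $S(L)=K[z]\oplus K[z]v$, where $K[z]$ is central and $\{fv,gv\}=fgz$ for $f,g\in K[z]$.
Hence $\gamma_2(S(L))=zK[z]$ and $\gamma_3(S(L))=0$, whereas $S(L)^{(n)}=z^nS(L)$.
\end{proof}

Finally, put $\delta_0(B)=\tilde\delta_0(B)=B$, $\delta_{n+1}(B)=\{\delta_n(B),\delta_n(B)\}$ and
$\tilde\delta_{n+1}(B)=\{\tilde\delta_n(B),\tilde\delta_n(B)\}B$.
The algebra $B$ is {\it solvable}, or {\it strongly solvable}, if the first, respectively the second, series reaches zero.
For $\SSS(L)$ with $p>2$ these properties are equivalent~\cite[Theorem~4.3]{MP}.
Unlike its nilpotent counterpart, this fact does not extend to Hopf algebras.

\begin{Lemma}
There is a Hopf algebra over $K$ which is solvable but not strongly solvable.
\end{Lemma}
\begin{proof}
Let $H=E\oplus Eg$, where $g^2=1$ and $ge_i=-e_ig$.
This is a Hopf algebra with $\Delta g=g\otimes g$ and $\Delta e_i=e_i\otimes1+g\otimes e_i$.
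Let $E_0$ and $E_1$ be the even and odd parts of $E$.
Then $E_0$ is central in $H$, and a direct computation gives
$\delta_1(H)\subseteq E_0+E_1+E_1g$ and $\delta_2(H)\subseteq E_0$. So $\delta_3(H)=0$.
On the other hand, two monomials of odd length in $E$ anticommute.
Hence, if $\tilde\delta_n(H)$ contains all monomials of an odd length $l$, then $\tilde\delta_{n+1}(H)$ contains all monomials of length $2l+1$.
Thus no $\tilde\delta_n(H)$ is zero.
\end{proof}

We do not know whether the two derived series of $\SSS(L)$ always have the same length when $p>2$.
Bounds for these lengths are given in~\cite{Sic}.

\end{document}
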